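\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\uL}{\underline L}
\newcommand{\tr}{\tilde r}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quasilinear waves near Schwarzschild]{A short proof of global existence for quasilinear wave equations near Schwarzschild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
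We give a short proof of the theorem of Lindblad and Tohaneanu on small data global existence for $\Box_{g(u,t,x)}u=0$, with $g$ close to the Schwarzschild metric, including their energy and pointwise bounds. We treat the problem as a wave equation on exact Schwarzschild with a source in divergence form, so that no linear theory for perturbed metrics is needed. The proof also shows that their extra hypothesis near the photon sphere can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

We study small solutions of
\begin{equation}\label{eq}
\Box_{g(u,t,x)}u=0,\qquad g^{\alpha\beta}=g_S^{\alpha\beta}+H^{\alpha\beta}(t,x)u+O(u^2),
\end{equation}
where $g_S$ is the Schwarzschild metric and the data are posed on a spacelike slice $t=0$ that crosses the event horizon. Lindblad and Tohaneanu \cite{LT} proposed this equation as a scalar model for Einstein's equations in wave coordinates near a black hole. They proved global existence under three kinds of assumptions on $H$: symbol bounds, a null condition near the light cone, and a structural condition near the photon sphere $r=3M$. Our aim is a short proof of their theorem, which turns out not to need the last assumption.

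\begin{theorem}\label{rough}
Suppose that $g$ satisfies the symbol bounds and the null condition of \cite{LT}. Then smooth, compactly supported and sufficiently small data give a global smooth solution of \eqref{eq}. It obeys the energy, local energy and pointwise bounds of \cite{LT}.
\end{theorem}

The precise statement is Theorem~\ref{main}. The proof in \cite{LT} rests on a local energy theorem for slowly decaying perturbations of $g_S$. That theorem is commuted with vector fields region by region, first for a top order norm, which may grow, and then again in a null frame for the lower order norms, which must stay bounded. Here we never leave the Schwarzschild background. In coordinates with $\det g_S=-1$, equation \eqref{eq} reads
\begin{equation}\label{div}
\Box_Su=f,\qquad f=-\p_\alpha(k^{\alpha\beta}\p_\beta u),\qquad k^{\alpha\beta}=\sqrt{|g|}\,g^{\alpha\beta}-g_S^{\alpha\beta}.
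\end{equation}
We carry out the commutation argument once, for $\Box_S$ and an arbitrary $f$, and use the resulting inequality twice.

At top order we integrate $f$ by parts against the multiplier. Since growth is allowed there, errors of size $\epsilon t^{-1}|\p u|^2$ are harmless everywhere. So neither null structure nor a weighted estimate for tangential derivatives is needed. At lower order $f$ is simply a source term, and any gain of a power of $t$ suffices. So the null condition is used only in a thin layer around the light cone, where powers of the distance to the cone can be wasted. The condition at the photon sphere is replaced by an elliptic estimate: although we only show that $u$ decays like $t^{-1/2}$ there, $\p u$ decays like $t^{-1}$.

Apart from \cite{LT}, the only proof of the theorem that we know is its extension to slowly rotating Kerr \cite{LT2}, which follows the same scheme and keeps the condition at the trapped set. Looi \cite{Looi} improved the decay rate, taking global existence as given. Quasilinear equations on Kerr are also treated by Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT} and by Hintz \cite{Hintz}. Their global existence theorems concern perturbations of the metric that vanish for large $r$, and do not cover \eqref{eq}.

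From \cite{LT} we keep the norms, the two-level bootstrap, and the observation that the structure of the multiplier at $r=3M$ accommodates perturbations of size $t^{-1/2}$. Combining an exact linear estimate at lower order with an energy identity at top order is an idea of Metcalfe and Sogge \cite{MS1} and of \cite{DHRT}. We also use the red shift commutation of Dafermos and Rodnianski \cite{DR}, the inequality of Klainerman and Sideris \cite{KS}, and Sobolev embedding along the scaling flow as in \cite{MTT}. Elliptic estimates are a familiar source of interior decay; see \cite{KS,MTT,AAG}. Beyond local existence, Sobolev embedding and interior elliptic regularity, the only result we quote without proof is the Schwarzschild multiplier of \cite{MMTT}, which is also the starting point of \cite{LT}.

Section~\ref{s:le} recalls that multiplier. Section~\ref{s:main} states the theorem and reduces it to three estimates. Section~\ref{s:comm} contains the linear higher order inequality. The three estimates are proved in Sections~\ref{s:pt}, \ref{s:top} and~\ref{s:low}.

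\section{The local energy estimate on Schwarzschild}\label{s:le}

We use the coordinates $(t,x)$, $x=r\omega$, of \cite{MMTT,LT} in the region $r\ge r_e$, where $0<r_e<2M$. Thus $t$ is the advanced time minus a function of $r$, its level sets are spacelike, and it is the usual Schwarzschild time for $r\ge 5M/2$. We have $\det g_S=-1$ and, with $D=1-2M/r$,
\begin{equation}\label{box}
\Box_S=\p_\alpha g_S^{\alpha\beta}\p_\beta=\LL+(c_1\p_t+c_2\p_r+c_3)\p_t,\qquad
\LL=r^{-2}\p_r\,r^2D\,\p_r+r^{-2}\Delta_\omega .
\end{equation}
The $c_i(r)$ are smooth, and $(c_1,c_2,c_3)=(-D^{-1},0,0)$ for $r\ge5M/2$. The tortoise coordinate $r^*$ satisfies $dr^*=dr/D$.

We write $\p=(\p_t,\nabla)$ and
\[
\M_T=\{0\le t\le T,\ r\ge r_e\},\qquad \K=\M_T\cap\{5M/2\le r\le 7M/2\}.
\]
All functions are smooth, with bounded support in $\M_T$. Our norms on $\M_T$ are
\begin{align*}
\|w\|_{LE}&=\sup_{s\ge r_e}\|r^{-1/2}w\|_{L^2(s\le r\le 2s)},\qquad
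\|w\|_\Y=\|w\|_{L^2L^2}+\|w\|_{L^\infty L^2},\\
\|w\|_{LE^1_S}&=\|\p_rw\|_{LE}+\|(1-3M/r)\p w\|_{LE}+\|r^{-1}w\|_{LE},\\
\|w\|_\X&=\|\p w\|_{L^\infty L^2}+\|\p w\|_{L^2(r=r_e)}+\|w\|_{LE^1_S}.
\end{align*}
By the Hardy and trace inequalities, $\|w\|_\X$ also controls $\|r^{-1}w\|_{L^\infty L^2}$ and $\|w\|_{L^2(r=r_e)}$.

Let $G^{\alpha\beta}$ be symmetric, $X$ a vector field and $q$ a function. The product rule gives
\begin{equation}\label{id}
-\p_\alpha(G^{\alpha\beta}\p_\beta w)\,(Xw+qw)=Q[G]+\p_\alpha J^\alpha,
\end{equation}
where $J^\alpha=\frac12X^\alpha G(dw,dw)-G^{\alpha\beta}\p_\beta w\,(Xw+qw)$ and
\[
Q[G]=G^{\alpha\beta}\p_\beta w\,(\p_\alpha X^\gamma\p_\gamma w+w\,\p_\alpha q)-\tfrac12(XG^{\alpha\beta})\p_\alpha w\,\p_\beta w+(q-\tfrac12\dv X)\,G(dw,dw).
\]
The following result is from \cite[Section~2]{MMTT}. We state it as it is recalled in \cite[Section~4]{TT}, with the large multiple of $\p_t$ included in $X$.

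\begin{lemma}\label{mult}
If $r_e$ is close to $2M$, there are smooth $X=X^t(r)\p_t+X^r(r)\p_r$ and $q=q(r)$ with the following properties.
\begin{enumerate}
\item[(i)] $|X|+r|\p X|+r|q|+r^2|\p q|\ls1$. The component $X^t$ is constant outside a small neighborhood of the horizon, and $X^r$ has the sign of $r-3M$.
\item[(ii)] The part of $Q[g_S]$ that is quadratic in $\p w$ is nonnegative.
\item[(iii)] There are $c,C>0$ such that for all $w$ and $T$,
\begin{multline*}
\|\p w(T)\|_{L^2}^2+\|\p w\|_{L^2(r=r_e)}^2+\int_{\M_T}\frac{|\p_rw|^2+(1-3M/r)^2|\p w|^2}{r^2}+\frac{w^2}{r^4}\\
\le C\|\p w(0)\|_{L^2}^2-c^{-1}\int_{\M_T}\Box_Sw\,(Xw+qw).
\end{multline*}
\end{enumerate}
\end{lemma}

To get the sharp weights at infinity we add the multiplier of \cite{St,MS2}. Let $\psi(r)$ vanish for $r\le4M$ and equal $1$ for $r\ge5M$. For a small fixed $c_0>0$ and $\lambda\ge M$ put
\[
A_\lambda=X+q+c_0\psi\,\frac r{r+\lambda}\Bigl(\p_r+\frac1r\Bigr),\qquad
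B(F,w)=\sup_{\lambda\ge M,\ T'\le T}\Bigl(-\int_{\M_{T'}}F\,A_\lambda w\Bigr).
\]
The coefficients of $A_\lambda$ obey the bounds in (i), uniformly in $\lambda$. The quantity $B$ is nonnegative and subadditive in $F$.

\begin{proposition}\label{basic}
We have $\|w\|_\X^2\ls\|\p w(0)\|_{L^2}^2+B(\Box_Sw,w)$.
\end{proposition}

\begin{proof}
Apply \eqref{id} with $G=g_S$ to the last term of $A_\lambda$, without the factor $c_0$. For the Minkowski metric and $\psi=1$, writing $w\nabla w=\frac12\nabla w^2$ and integrating by parts turns $Q$ into an expression which is at least
\[
\frac{\lambda}{2(r+\lambda)^2}|\p w|^2+\frac{\lambda}{r(r+\lambda)^3}w^2 .
\]
The cutoff and the difference between the two metrics contribute $O(r^{-2}|\p w|^2+r^{-4}w^2)$ in $r\ge4M$. The boundary terms are bounded by the energies at the two ends. For small $c_0$ these errors are absorbed by (iii). Now take the supremum over $\lambda$ and $T'$.
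\end{proof}

We will use two bounds for $B$:
\begin{align}
B(F,w)&\ls\int_{\M_T}|F|\,(|\p w|+r^{-1}|w|),\label{B1}\\
B(F,w)&\ls\bigl(\|r^{3/4}F\|_\Y+\|\p_tF\|_{L^2(\K)}\bigr)\|w\|_\X.\label{B2}
\end{align}
The first is clear. For the second, let $\phi(r)$ be a cutoff supported in $\K$ and equal to $1$ near $3M$. Then $r^{-3/4}(A_\lambda w-\phi X^t\p_tw)$ is bounded in $L^2L^2$ by $\|w\|_\X$, and the term $F\phi X^t\p_tw$ is integrated by parts in $t$.

We also need to bound $Q[G]$ for the multipliers $A_\lambda$ and an arbitrary $G$. By (i),
\begin{equation}\label{Q1}
|Q[G]|\ls(|\p G|+r^{-1}|G|)\,|\p w|\,(|\p w|+r^{-1}|w|).
\end{equation}
At $r=3M$ we have $X^r=0$, so the form in (ii) equals
\[
D(X^r)'(\p_rw)^2+(q-\tfrac12\dv X)\,g_S(dw,dw).
\]
Since $g_S$ is indefinite on $\{\p_rw=0\}$, the function $q-\frac12\dv X$ vanishes at $3M$ as well. Hence, as observed in \cite{LT}, in $\K$ we have the better bound
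\begin{equation}\label{Q2}
|Q[G]|\ls(|G|+|\p G|)\,|\p w|\,\bigl(|r-3M||\p w|+|\p_rw|+|w|\bigr)+|\p_tG||\p w|^2 .
\end{equation}

\begin{remark}
Like \cite{LT}, we have taken $r_e$ close to $2M$. For smaller $r_e$, choose $r_e<r_1<r_2<2M$ so that Lemma~\ref{mult} holds in $r\ge r_1$. Let $V=V^t(r)\p_t+V^r(r)\p_r$ be future timelike for $r\le r_2$, so that $V^r<0$ there. Let $\phi\ge0$ equal $e^{Cr}$ for $r\le r_1$ and vanish for $r\ge r_2$. Since $dr$ is timelike, for large $C$ the energy identity for $\phi V$ controls the energy, the flux and $\int|\p w|^2$ in $r\le r_1$, up to an error in $r_1\le r\le r_2$. Poincar\'e's inequality then controls $\int w^2$. So Proposition~\ref{basic} holds with $\mathbf 1_{r\ge r_1}A_\lambda+c\phi V$, $c$ small, in place of $A_\lambda$, and with the flux through $r=r_1$ added to the norm $\X$. The only change below is a boundary term on $r=r_1$ in Section~\ref{s:top}, which is bounded like the one on $r=r_e$.
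\end{remark}

\section{Main theorem}\label{s:main}

Fix a large $R_1$ and a smooth function $\tr(r)$ with $\tr'>0$, equal to $r$ for $r\le R_1$ and to $r^*$ for $r\ge2R_1$. The vector fields $Z$ are the translations $\p$, the rotations $\Omega$, and $S=t\p_t+\tr\p_{\tr}$. We write
\[
u_\Lambda=Z^\Lambda u=\p^i\Omega^jS^lu,\qquad |\Lambda|=i+3j+3l,\qquad u_{\le m}=(u_\Lambda)_{|\Lambda|\le m},
\]
where $\p^i$ and $\Omega^j$ are any products of $i$ translations and $j$ rotations. We call $|\Lambda|$ the order. The commutators $[\p,\Omega]$ and $[\p,S]$ are combinations of translations whose coefficients are symbols of order zero in $x$. A function belongs to $S^Z(\varphi)$ if it and all its $Z$ derivatives are $O(\varphi)$. Put
\begin{equation}\label{weights}
\tau=\la t\ra,\qquad \rho=\la t-\tr\ra,\qquad \mu=\min(r,\rho),\qquad a=\rho^{1/2}/\tau,
\end{equation}
and
\[
|u|_m=|\p u_{\le m}|+\mu^{-1}|u_{\le m}|,\qquad \E_m(T)=\|u_{\le m}\|_\X^2 .
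\]
This is the norm $\E_m$ of \cite{LT} together with the flux through $r=r_e$. In particular $\E_m(0)=\|\p u_{\le m}(0)\|_{L^2}^2$.

We write the metric as
\[
g^{\alpha\beta}=g_S^{\alpha\beta}+H^{\alpha\beta}(t,x)u+R^{\alpha\beta}(t,x,u)u^2 .
\]
Let $\theta=d(t-r^*)$. Then $H^{\uL\uL}=\frac14H(\theta,\theta)$ is the coefficient of $\uL\otimes\uL$ in the null frame containing $L=\p_t+\p_{r^*}$ and $\uL=\p_t-\p_{r^*}$. We assume that for some $\delta>0$, with $\varpi=\tau^{1+\delta}r^{-1-\delta}\rho^{-1/2-\delta}$,
\begin{align}
&H\in S^Z(1),\qquad \p H\in S^Z(\varpi),\label{H1}\\
&|H^{\uL\uL}_{\le N}|\ls(\rho/\tau)^\delta\quad\text{for } r^*\ge t/2,\ r\ge2R_1,\label{H2}\\
&\p_u^pR\in S^Z(1),\qquad \p\,\p_u^pR\in S^Z(\varpi/a)\quad\text{for all $p$, uniformly for small $u$.}\label{H3}
\end{align}
Conditions \eqref{H1} and \eqref{H2} are assumed in \cite{LT}. Condition \eqref{H3} spells out the symbol $O(u^2)$. It asks less of $R$ than \eqref{H1} asks of $H$, and it is what gives the bounds on $\p(g-g_S)$ used in \cite[Section~3]{LT}. Two further hypotheses of \cite{LT} are not needed. One is a bound on $\p H^{\uL\uL}$. The other is the condition in $\K$ on the first order coefficients $W^\beta$ of $\Box_g-\Box_S$.

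\begin{theorem}\label{main}
Let $N\ge36$ and $N_1=\lfloor N/2\rfloor+2$, and assume \eqref{H1}--\eqref{H3}. Given $R_0$ and $\sigma>0$, there are $\epsilon_0,C>0$ with the following property. If the data are smooth, supported in $\tr\le R_0$, and $\E_N(0)\le\epsilon_0^2$, then \eqref{eq} has a smooth solution in $\{t\ge0,\ r\ge r_e\}$, and
\begin{gather*}
\E_N(t)\le C\E_N(0)\la t\ra^\sigma,\qquad \E_{N-3}(t)\le C\E_N(0),\\
|u_{\le N_1}|\le C\E_N(0)^{1/2}\,\frac{\la t-\tr\ra^{1/2}}{\la t\ra},\qquad
|\p u_{\le N_1}|\le \frac{C\E_N(0)^{1/2}}{r\la t-\tr\ra^{1/2}} .
\end{gather*}
\end{theorem}

We now set up the bootstrap. Since $r=r_e$ is spacelike, the local theory applies with no boundary condition, and the solution continues as long as $u$ is small and bounded in $C^2$. We may take $R_0$ large. On compact sets $|\Box_Su|\ls|u|+|\p u|$, so $u$ is supported in $\tr\le t+R_0$. All pointwise estimates below refer to this region, where
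\begin{equation}\label{geom}
r+\rho\approx\tau,\qquad \mu\approx r\rho/\tau\gtrsim1,\qquad a\ls\tau^{-1/2},\qquad \varpi\approx\rho^{1/2}\mu^{-1-\delta}.
\end{equation}
There the hypotheses become weaker as $\delta$ decreases. So we may assume $\delta\le1/2$, and also $\sigma<\eta:=\delta^2/4$.

The support condition gives the Hardy inequality of \cite{Lin}, in the form
\begin{equation}\label{hardy}
\int|u|_m^2(t,x)\,dx\ls\E_m(t).
\end{equation}
Indeed, the weight $r^{-1}$ is standard. For the weight $\rho^{-1}$, replace $\rho$ by the comparable function $1+R_0+t-\tr$, write $\rho^{-2}=\p_{\tr}\rho^{-1}$, and integrate by parts. The boundary term and the term from differentiating $r^2$ both have a favorable sign.

Define $\epsilon$ by $\epsilon^3=\E_N(0)$; we may assume $\epsilon>0$. Suppose that for $0\le t\le T$,
\begin{equation}\label{boot}
\E_N(t)\le\epsilon^2\la t\ra^\sigma,\qquad \mu|u|_{N_1}\le\epsilon a .
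\end{equation}
By Sobolev embedding these hold with strict inequality at $t=0$ if $\epsilon$ is small. We will deduce from \eqref{boot} that, with constants independent of $\epsilon$ and $T$,
\begin{align}
\mu|u|_{N_1}&\ls a\,\E_{N-3}(t)^{1/2},\label{goal1}\\
\E_N(t)&\ls\epsilon^3\la t\ra^\sigma,\label{goal2}\\
\E_{N-3}(t)&\ls\epsilon^3.\label{goal3}
\end{align}
For small $\epsilon$ these improve \eqref{boot}, so by continuity the solution is global. Since $a/\mu\approx r^{-1}\rho^{-1/2}$, they are also the bounds of Theorem~\ref{main}.

\section{Commuting on the Schwarzschild background}\label{s:comm}

This section is linear. We begin with translations. Let $\chi(r)\ge0$ equal $1$ for $r\le9M/4$ and vanish for $r\ge5M/2$. Let $\mathcal G_n$ consist of the operators $\p_t^i$ with $i\le n$ and $\chi\,\p_r^p\Omega^j\p_t^i$ with $p+j+i\le n$.

\begin{lemma}\label{deriv}
If $\Box_Sw=F$, then
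\begin{equation}\label{deriveq}
\|\p^{\le n}w\|_\X^2\ls\|\p\p^{\le n}w(0)\|_{L^2}^2+\sum_{\Gamma\in\mathcal G_n}B(\Gamma F,\Gamma w)+\|\p^{\le n-1}F\|_\Y^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ this is Proposition~\ref{basic}. By induction, and by that proposition applied to $\p_t^nw$, the right side of \eqref{deriveq} bounds $\|\p^{\le n-1}w\|_\X^2+\|\p_t^nw\|_\X^2$. Let $\mathcal B$ be this right side plus $\|\p^nw\|_{L^2(\K)}^2$. It suffices to show $\|\p^nw\|_\X^2\ls\mathcal B$. Indeed, integrating $\p_r\bigl((r-3M)\phi\,|\p^nw|^2\bigr)$ with a cutoff $\phi$ gives
\[
\|\p^nw\|_{L^2(\K)}^2\ls\|\p^nw\|_\X\|\p^{n-1}w\|_\X ,
\]
so the added term can be absorbed.

\emph{Away from the horizon.} Let $v=\p^{n-1}w$. Since $|\Box_Sv|\ls|\p^{\le n-1}F|+r^{-2}|\p\p^{\le n-1}w|$, we have
\[
\|\Box_Sv\|_\Y^2+\|v\|_\X^2+\|\p v\|_{LE}^2\ls\mathcal B .
\]
We claim that for $2M<s<s'\le9M/4$, with the norms restricted to the indicated regions,
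\begin{equation}\label{trade}
\|\p v\|_{\X(r\ge s')}^2\ls\|\p_tv\|_{\X(r\ge s)}^2+\mathcal B .
\end{equation}
The operator $\LL$ is uniformly elliptic for $r\ge s$ and annihilates constants. By \eqref{box} and the interior estimate, on spatial balls $U$ of a small fixed radius we have
\[
\|\p^2v\|_{L^2(U)}\ls\bigl\||\Box_Sv|+|\p\p_tv|+|\p v|\bigr\|_{L^2(2U)} .
\]
Summing over balls proves \eqref{trade}, except for the $L^2L^2$ norms in $|r-3M|\le M/4$.

For these, let $\phi(r)$ be supported in $\K$ and equal to $1$ on that set. Put $z=\phi Vv$, where $V$ is $\p_r$ or $(r-3M)\p_{x^i}$. We must bound $\|\p z\|_{L^2L^2}$. We know that $|z|\ls|\p v|$, and that $\|\p_tz\|_\Y\ls\|\p_tv\|_{\X(r\ge s)}$ because $\p_tz=\phi V\p_tv$. Multiply
\[
\Box_Sz=\phi V\Box_Sv+[\Box_S,\phi V]v
\]
by $z$ and integrate by parts once in each term. With norms in $L^2(\K)$ unless otherwise marked, this gives
\begin{multline*}
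\|\nabla z\|^2\ls\|\p_tz\|^2+(\|\p z\|+\|z\|)(\|\Box_Sv\|+\|\p v\|)\\
+\|z\|_{L^\infty L^2}\bigl(\|\p_tz\|_{L^\infty L^2}+\|\p v\|_{L^\infty L^2}\bigr),
\end{multline*}
and \eqref{trade} follows. Starting from $\p_t^nw$ and using \eqref{trade} $n$ times, we trade time derivatives for spatial ones and obtain $\|\p^nw\|_{\X(r\ge9M/4)}^2\ls\mathcal B$.

\emph{Near the horizon.} Let $w_p=\Gamma w$, where $\Gamma=\chi\,\p_r^p\Omega^j\p_t^i$ and $p+j+i=n$. We show by induction on $p$ that $\|w_p\|_\X^2\ls\mathcal B$ for all such $\Gamma$. By \eqref{box},
\[
\Box_Sw_p=\Gamma F-pD'\p_rw_p+E .
\]
Here $E$ is supported in $r\le5M/2$. It consists of first derivatives of functions $w_{p-1}$, derivatives of $w$ of order at most $n$, and terms of order $n+1$ supported in $r\ge9M/4$. Hence $\|E\|_{L^2L^2}^2\ls\mathcal B$. If $p\ge1$, then $w_p$ and $\p_tw_p$ are of the same form as $E$. Since $D'>0$ and $X^r\le0$ on the support of $\chi$,
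\[
B(-pD'\p_rw_p,w_p)\ls p\int_{\M_T}|\p_rw_p|\,(|\p_tw_p|+|w_p|)\ls\mathcal B^{1/2}\|w_p\|_\X .
\]
Proposition~\ref{basic} and \eqref{B1} now give $\|w_p\|_\X^2\ls\mathcal B+\mathcal B^{1/2}\|w_p\|_\X$, which closes the induction. The $w_p$ span $\chi\p^nw$ modulo lower order terms, so the lemma follows.
\end{proof}

Rotations commute with $\Box_S$. For the scaling field, note that when $r\ge2R_1$,
\begin{equation}\label{RW}
D\Box_S=-\p_t^2+\p_{r^*}^2+\frac{2D}r\p_{r^*}+\frac D{r^2}\Delta_\omega .
\end{equation}
Therefore $\Box_SS=(S+c)\Box_S+P$ there, with $c=2+r^*D'$ and
\[
-DP=\Bigl[(1+r^*\p_{r^*})\frac{2D}r\Bigr]\p_{r^*}+\Bigl[(2+r^*\p_{r^*})\frac D{r^2}\Bigr]\Delta_\omega .
\]
As $r^*=r+O(\log r)$, the two brackets lie in $S^Z(r^{-3/2})$ and $S^Z(r^{-5/2})$. We extend $c(r)$ smoothly to $r\ge r_e$ and define $P$ there by the same identity. Then $P$ is a stationary, spherically symmetric operator of order two that annihilates constants, and $[S,P]$ has all the properties just listed. So if $\Box_Su=f$,
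\begin{gather}
\Box_S\Omega^jS^lu=\Omega^jS^lf+F_1+F_2,\label{comm}\\
F_1=\sum_{l'<l}c_{l'}\Omega^jS^{l'}f,\qquad F_2=\sum_{l'<l}P_{l'}\Omega^jS^{l'}u,\notag
\end{gather}
with $c_{l'}\in S^Z(1)$ and with $P_{l'}$ of the same type as $P$. Since $|\Delta_\omega w|\ls r|\p\Omega w|$, we get in particular
\begin{equation}\label{commpt}
|\Box_Su_{\le m}|\ls|f_{\le m}|+r^{-3/2}|\p u_{\le m}| .
\end{equation}

Let $\mathcal G^m$ be the set of operators $\Gamma'\Omega^jS^l$ with $\Gamma'\in\mathcal G_{m-3j-3l}$.

\begin{proposition}\label{linear}
If $\Box_Su=f$, then
\[
\E_m(T)\ls\E_m(0)+\sum_{\Gamma\in\mathcal G^m}B(\Gamma f,\Gamma u)+\|f_{\le m-1}\|_\Y^2+\int_{\M_T}|f_{\le m-3}|\,|u|_m .
\]
\end{proposition}

\begin{proof}
We use induction on $l$, applying Lemma~\ref{deriv} to $w=\Omega^jS^lu$ with $n=m-3j-3l$. The first two terms on the right of \eqref{comm} give the stated terms; for $F_1$ use \eqref{B1}. Let $\E'$ be the part of $\E_m(T)$ with fewer than $l$ factors $S$. For large $r$, the operator $P_{l'}$ replaces an $S$ by at most one rotation and one derivative, with a factor $r^{-3/2}$. For bounded $r$ it replaces an $S$, which has order three, by two derivatives. Hence
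\[
\|r^{3/4}\p^{\le n}F_2\|_\Y^2+\|\p^{\le n+1}F_2\|_{L^2(\K)}^2\ls\E' .
\]
By \eqref{B2}, the contribution of $F_2$ is $\ls\E'+(\E')^{1/2}\|\p^{\le n}w\|_\X$. We absorb the last factor and apply the induction hypothesis to $\E'$.
\end{proof}

\section{Pointwise estimates}\label{s:pt}

From now on $u$ solves \eqref{div} and satisfies \eqref{boot}. Put
\[
\nu=\min(1,\rho^{1/2}\mu^{-1-\delta}),\qquad b=a\nu .
\]
By \eqref{geom},
\begin{equation}\label{b}
\mu^{-1}\ls\nu,\qquad b\approx\min(a,\ r^{-1}\mu^{-\delta}).
\end{equation}
Since $\p g_S\in S^Z(r^{-2})$, we can write $k=K_1(t,x)u+K_2(t,x,u)u^2$, where $K_1$ and $K_2$ satisfy \eqref{H1} and \eqref{H3} with $\nu$ in place of $\varpi$. In a product of total order at most $N$, at most one factor has order above $N_1$. So the chain rule and \eqref{boot} give, for $m\le N$,
\begin{equation}\label{k}
|k_{\le m}|\ls|u_{\le m}|,\qquad |\p k_{\le m}|\ls|\p u_{\le m}|+\nu|u_{\le m}| .
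\end{equation}
In particular,
\begin{equation}\label{klow}
|k_{\le N_1}|\ls\epsilon a,\qquad |\p k_{\le N_1}|+r^{-1}|k_{\le N_1}|\ls\epsilon b .
\end{equation}

\begin{lemma}\label{product}
\textup{(a)} If $|\Lambda|\le m\le N$, then $|f_\Lambda+\p_\alpha(k^{\alpha\beta}\p_\beta u_\Lambda)|\ls\epsilon b|u|_m$.

\textup{(b)} If $m\le N-3$, then $\mu|\p^2u_{\le m}|\ls|u|_{m+3}$.
\end{lemma}

\begin{proof}
We prove both by induction on $m$. By the Leibniz rule, the expression in (a) is a sum, with bounded coefficients, of the following terms, in which $|\Lambda_1|+|\Lambda_2|\le|\Lambda|$:
\begin{enumerate}
\item[(I)] $k_{\Lambda_1}\p^2u_{\Lambda_2}$ with $|\Lambda_2|\le|\Lambda|-3$;
\item[(II)] $k_{\Lambda_1}\p^2u_{\Lambda_2}$, where $\Lambda_1$ consists of one or two of the translations in $\Lambda$;
\item[(III)] $\p k_{\Lambda_1}\p u_{\Lambda_2}$ and $r^{-1}k_{\Lambda_1}\p u_{\Lambda_2}$ with $|\Lambda_2|<|\Lambda|$.
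\end{enumerate}
If $|\Lambda_1|\le N_1$, each of them is $O(\epsilon b|u|_m)$ by \eqref{klow}. For (I) we also use (b) at order $m-3$ and $a/\mu\ls b$. If $|\Lambda_1|>N_1$, then $|\Lambda_2|\le N_1-3$. So \eqref{boot} and the induction hypothesis give $|\p u_{\Lambda_2}|+\mu|\p^2u_{\Lambda_2}|\ls\epsilon a/\mu$, and \eqref{k} yields the same bound. This proves (a).

For (b) we use the Klainerman--Sideris inequality
\begin{equation}\label{KS}
\mu|\p^2w|\ls|\p w_{\le3}|+r|\Box_Sw| ,
\end{equation}
which is trivial for $r\le2R_1$. For larger $r$, second derivatives with an angular component are $O(r^{-1}|\p w_{\le3}|)$, and by \eqref{RW}, $|L\uL w|\ls|\Box_Sw|+r^{-1}|\p w_{\le3}|$. Applying $2S=(t+r^*)L+(t-r^*)\uL$ to $Lw$ and $\uL w$ gives
\[
\rho\,(|L^2w|+|\uL^2w|)\ls|\p w_{\le3}|+\tau|L\uL w| .
\]
Multiplying by $r/\tau$ proves \eqref{KS}. Now \eqref{commpt}, (a) and \eqref{klow} show that
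\[
\mu|\p^2u_{\le m}|\ls|u|_{m+3}+r|f_{\le m}|\ls|u|_{m+3}+\epsilon ra|\p^2u_{\le m}|+\epsilon rb|u|_m .
\]
Since $ra\ls\mu$ and $rb\ls1$, (b) follows for small $\epsilon$.
\end{proof}

As a consequence of the lemma and \eqref{klow},
\begin{equation}\label{f}
|f_{\le N-1}|\ls\epsilon a|u|_N,\qquad |f_{\le N-3}|\ls\epsilon b|u|_N .
\end{equation}

\begin{proof}[Proof of \eqref{goal1}]
For $t\le1$ this is Sobolev embedding. Let $y=\tr-r_e$ and fix a point $(t_0,y_0,\omega_0)$ with $t_0\ge1$, at which $r$, $\mu$ and $a$ take the values $r_0$, $\mu_0$ and $a_0$. Consider the box
\[
U=\bigl\{(t,y,\omega)=\bigl(st_0,\ s(y_0+z\mu_0/2),\ \omega\bigr):\ \tfrac12\le s\le1,\ 0\le z\le1,\ \omega\in\mathbb S^2\bigr\}.
\]
On $U$ each of $\tau$, $r$ and $\rho$ is comparable to its value at the point. Moreover $s\p_s=S-r_e\p_{\tr}$, $\p_z=\frac12s\mu_0\p_{\tr}$, and $dt\,dx\approx t_0\mu_0r_0^2\,ds\,dz\,d\omega$. Sobolev embedding in $s$, $z$ and $\omega$ separately gives
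\[
|w(t_0,y_0,\omega_0)|^2\ls\frac1{t_0\mu_0r_0^2}\int_U|w_{\le9}|^2+\mu^2|\p w_{\le9}|^2 .
\]
Take $w=u_\Lambda$ and $w=\mu_0\p u_\Lambda$ with $|\Lambda|\le N_1$. By Lemma~\ref{product}(b), in both cases the integrand is $\ls\mu_0^2|u|_{N_1+12}^2$. Furthermore
\[
\int_U|u|_{N_1+12}^2\ls r_0\,\E_{N_1+13}(t_0).
\]
Where $r\le\rho$ this follows from the definition of $LE_S^1$, the extra derivative removing the degeneracy at $3M$. Where $\rho\le r$ it follows from \eqref{hardy}, since then $r_0\approx t_0$. Finally $\mu_0/(t_0r_0)\approx a_0^2$, and $N_1+13\le N-3$ because $N\ge36$.
\end{proof}

In $\K$ the bootstrap assumption only gives $|\p u|\ls\epsilon\tau^{-1/2}$. The next lemma improves this, and replaces the hypothesis of \cite{LT} at the photon sphere.

\begin{lemma}\label{interior}
In $\K$ we have $|\p u|\ls\epsilon\tau^{-1}$.
\end{lemma}

\begin{proof}
Fix $t$, which we may assume large, and work in $2M\le r\le t/2$. There $\mu\approx r$ and $a\approx\tau^{-1/2}$. By \eqref{boot}, Lemma~\ref{product}(b) and $t\p_t=S-\tr\p_{\tr}$,
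\[
|u_{\le3}|+r|\p u_{\le3}|+r^2|\p^2u|\ls\epsilon\tau^{-1/2},\qquad |\p_tu|+r|\p\p_tu|\ls\epsilon\tau^{-3/2}.
\]
So by \eqref{box} and \eqref{klow}, the function $F=\LL u$ satisfies
\[
|F|\ls\epsilon\tau^{-3/2}r^{-1}+\epsilon\tau^{-1}r^{-2}+\epsilon b|\nabla u| .
\]
Thus $|F|\ls\epsilon\tau^{-1}$ for $r\le4M$. Since $b\ls r^{-1}$, we also have
\begin{equation}\label{FI}
\|F\|_{L^2}\ls\epsilon\tau^{-1}+\epsilon I,\qquad\text{where}\quad I=\|r^{-1}\nabla u\|_{L^2(9M/4\le r\le t/2)} .
\end{equation}

Multiply $r^2F=\p_r(r^2D\p_ru)+\Delta_\omega u$ by $r^{-2}\Delta_\omega u$ and integrate with respect to $dr\,d\omega$. The boundary terms vanish at $r=2M$, where $D=0$, and are $O(\epsilon^2\tau^{-2})$ at $r=t/2$. We obtain
\[
\int F\Delta_\omega u=\int r^{-2}|\Delta_\omega u|^2+D|\nabla_\omega\p_ru|^2+(D/r)'|\nabla_\omega u|^2+O(\epsilon^2\tau^{-2}).
\]
Now $(D/r)'\ge-r^{-2}$, and $\int_{\mathbb S^2}|\nabla_\omega u|^2\le\frac12\int_{\mathbb S^2}|\Delta_\omega u|^2$. So Cauchy--Schwarz, followed by the equation, gives
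\[
\int r^{-2}\bigl(|\nabla_\omega u|^2+|\Delta_\omega u|^2+|\p_r(r^2D\p_ru)|^2\bigr)\,dr\,d\omega\ls\|F\|_{L^2}^2+\epsilon^2\tau^{-2}.
\]
The function $h=r^2D\p_ru$ vanishes at $r=2M$, so $\int r^{-4}h^2\,dr\ls\int r^{-2}(\p_rh)^2\,dr$ by Hardy's inequality. Hence $I\ls\|F\|_{L^2}+\epsilon\tau^{-1}$, and \eqref{FI} yields $I\ls\epsilon\tau^{-1}$. By the interior gradient estimate for $\LL$, in $\K$ we have
\[
|\nabla u|\ls I+\sup_{9M/4\le r\le4M}|F|\ls\epsilon\tau^{-1}.\qedhere
\]
\end{proof}

\section{The top order norm}\label{s:top}

Here we prove \eqref{goal2}; it suffices to take $t=T$. Put
\[
e=\begin{cases}|r-3M||\p u_{\le N}|+|\p_ru_{\le N}|+|u_{\le N}|&\text{in }\K,\\ |u|_N&\text{outside }\K,\end{cases}
\]
and
\[
\kappa=r^{-1-\eta}\mathbf 1_{r\le\rho}+\tau^{-1},\qquad \mathcal D=\kappa e^2+\tau^{-1}|u|_N^2 .
\]
By the definition of $LE_S^1$, \eqref{hardy} and \eqref{boot},
\begin{equation}\label{D}
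\int_{\M_T}\mathcal D\ls\E_N(T)+\int_0^T\E_N(t)\,\frac{dt}{\la t\ra}\ls\epsilon^2\la T\ra^\sigma .
\end{equation}
Outside $\K$ we have $b\ls\kappa$ by \eqref{b}, while in $\K$ we have $b\approx\tau^{-1/2}$ and $\kappa\approx1$. So everywhere
\begin{equation}\label{bD}
b\,e\,|u|_N\ls\mathcal D .
\end{equation}
In $\K$, the identity $t\p_t=S-r\p_r$ and \eqref{klow} give
\begin{equation}\label{kt}
|\p_tk|\ls\epsilon\tau^{-1}.
\end{equation}
Also $|f_{\le N-3}|\ls\epsilon a|u_{\le N-1}|$ in $\K$. Together with \eqref{f} this shows that everywhere
\begin{equation}\label{fe}
|f_{\le N-3}|\ls\epsilon b\,e .
\end{equation}

We apply Proposition~\ref{linear} with $m=N$. By \eqref{f}, \eqref{hardy} and \eqref{boot},
\begin{equation}\label{fsup}
\|f_{\le N-1}\|_{L^\infty L^2}^2\ls\epsilon^4 .
\end{equation}
By \eqref{f}, \eqref{fe} and \eqref{bD}, we have $|f_{\le N-1}|^2+|f_{\le N-3}||u|_N\ls\epsilon\mathcal D$. It remains to bound $B(\Gamma f,w)$, where $\Gamma\in\mathcal G^N$ and $w=\Gamma u$. We claim that
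\begin{equation}\label{N}
\Gamma f=-\p_\alpha(k^{\alpha\beta}\p_\beta w)+\mathcal N,\qquad |\mathcal N|\ls\epsilon\,(b\,e+\tau^{-1}|u|_N).
\end{equation}

Outside $\K$ this is Lemma~\ref{product}(a). If $\Gamma$ contains $\chi$, it is a combination of the $Z^\Lambda$ with smooth coefficients supported in $r\le5M/2$. Commuting with these coefficients costs $O(\epsilon a|u|_N)$, and $a\approx b$ there.

In $\K$ only the operators $\Gamma=Z^\Lambda=\p_t^i\Omega^jS^l$ occur. Among the terms (I)--(III), those in which both factors have order at most $N$ are $O(\epsilon a|u_{\le N}|)=O(\epsilon b\,e)$. The remaining ones are $\p_tk\,\p^2u_{\Lambda_2}$ with $|\Lambda_2|=N-1$, and $\p k_\Lambda\,\p u$. They are $O(\epsilon\tau^{-1}|u|_N)$, by \eqref{kt} and by Lemma~\ref{interior} respectively. This proves \eqref{N}.

By \eqref{B1} and \eqref{bD}, $B(\mathcal N,w)\ls\epsilon\int_{\M_T}\mathcal D$. For the first term in \eqref{N} we use the identity \eqref{id} with $G=k$. Since $|k|\ls\epsilon$, the boundary terms are $O(\epsilon\E_N(T))$. By \eqref{Q1} outside $\K$ and \eqref{Q2} in $\K$, together with \eqref{klow} and \eqref{kt},
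\[
|Q[k]|\ls\epsilon\,b\,e\,|u|_N+\epsilon\tau^{-1}|u|_N^2\ls\epsilon\mathcal D .
\]
Collecting these bounds and using \eqref{D}, we get
\[
\E_N(T)\ls\epsilon^3+\epsilon\E_N(T)+\epsilon\int_{\M_T}\mathcal D\ls\epsilon^3\la T\ra^\sigma ,
\]
which is \eqref{goal2}.

\section{The lower order norms}\label{s:low}

To prove \eqref{goal3} we improve \eqref{fe} by a small power of $\tau$. This is the only place where the null condition is used.

\begin{lemma}\label{gain}
We have $|f_{\le N-3}|\ls\epsilon\tau^{-\eta}\kappa\,e$.
\end{lemma}

\begin{proof}
We may assume that $t$ is large. If $r\le\rho$, then
\[
b\ls\min(\tau^{-1/2},r^{-1-\delta})\ls\tau^{-\delta/6}r^{-(1+\delta)(1-\delta/3)}\ls\tau^{-\eta}r^{-1-\eta}.
\]
If $\tau^{\delta/4}\le\rho\le r$, then $b\ls\tau^{-1}\rho^{-\delta}\le\tau^{-1-\eta}$. In both cases the claim follows from \eqref{fe}.

In the remaining layer $\rho\le\tau^{\delta/4}$ we have $r\approx\tau$ and $e=|u|_N$. Since $r^*L=S-(t-r^*)\p_t$ and angular derivatives are $r^{-1}$ times rotations, we can write
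\[
\p_\alpha=\theta_\alpha\p_t+\bar\p_\alpha ,
\]
where $\bar\p_\alpha$ is a combination of the fields $Z$ with coefficients in $S^Z(\rho/\tau)$. Therefore
\[
-f=\p_t\bigl(k(\theta,\theta)\p_tu\bigr)+\p_t\bigl(\theta_\alpha k^{\alpha\beta}\bar\p_\beta u\bigr)+\bar\p_\alpha\bigl(k^{\alpha\beta}\p_\beta u\bigr).
\]
As $\theta$ is null for $g_S$,
\[
k(\theta,\theta)=\sqrt{|g|}\,\bigl(4H^{\uL\uL}u+R(\theta,\theta)u^2\bigr).
\]
Apply $Z^\Lambda$ with $|\Lambda|\le N-3$. Every term then carries a factor $O((\rho/\tau)^\delta)$. It comes from $\bar\p$, from \eqref{H2}, or from the extra factor of $u$ next to $R$, since $a\ls(\rho/\tau)^{1/2}$. What remains is a product of a factor of order at most $N_1$, which is $O(\epsilon a)$, and a factor bounded by $|\p u_{\le N}|+|u_{\le N}|\ls\rho|u|_N$. Hence
\[
|f_{\le N-3}|\ls\epsilon(\rho/\tau)^\delta a\rho\,e\ls\epsilon\rho^2\tau^{-1-\delta}e\ls\epsilon\tau^{-1-\delta/2}e .\qedhere
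\]
\end{proof}

Now apply Proposition~\ref{linear} with $m=N-3$, estimating $B$ by \eqref{B1}. Since $|u|_{N-3}\ls e$ and $\kappa\ls1$, Lemma~\ref{gain} and \eqref{fsup} give
\[
\E_{N-3}(T)\ls\epsilon^3+\int_{\M_T}\bigl(|f_{\le N-3}|\,e+|f_{\le N-3}|^2\bigr)\ls\epsilon^3+\epsilon\int_{\M_T}\tau^{-\eta}\mathcal D .
\]
By \eqref{D}, the part of the last integral where $\tau\approx2^j$ is $O(\epsilon^22^{j(\sigma-\eta)})$. This is summable because $\sigma<\eta$. So \eqref{goal3} holds, and the proof of Theorem~\ref{main} is complete.

\end{document}
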